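\documentclass[11pt,reqno]{amsart}
\usepackage{tikz,a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}^2}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\title{Boundary Plateau laws at a corner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
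Let $\Gamma\subset\R^3$ consist of two half-lines forming an angle $\theta\in(0,\pi]$. We list the $2$-dimensional cones which can be Almgren minimizing with respect to $\Gamma$, without assuming that they contain $\Gamma$. If $\theta$ is not between $\arccos(-\frac13)$ and $\frac{2\pi}3$, all the cones in the list are minimizing. Between these two values there are four additional cones. All four are minimizing near the upper end of the interval, and exactly one is near the lower end. This extends a theorem of De Lellis and Glaudo, which covers the cones containing a straight line.
\end{abstract}

\maketitle

\section{Introduction}

De Lellis and Glaudo \cite{DG2}, continuing their work \cite{DG1}, determined the $2$-dimensional cones of $\R^3$ which contain a line and are Almgren minimizing with respect to it. These cones model a soap film at a point where the wire is smooth and completely wetted. Here we drop both restrictions: the wire may have a corner of any angle, and the film may wet both sides of the corner, one, or none. The physical background can be found in \cite{DG1,David}.

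\subsection{Main theorem}

Throughout the paper $P,Q\in\Sf$ are two points at distance $\theta\in(0,\pi]$, and the \emph{corner} $\Gamma$ is the union of the closed half-lines from the origin through $P$ and $Q$. If $\theta<\pi$, we denote by $D$ the closed convex planar sector bounded by $\Gamma$. When two sets $E',E$ agree outside a ball $B_R$, we write
\[
[E',E]:=\Ha^2(E'\cap B_R)-\Ha^2(E\cap B_R)\,.
\]

\begin{definition}\label{d:min}
A Lipschitz map $\Phi:\R^3\to\R^3$ is \emph{admissible} if $W\cup\Phi(W)$ has compact closure in $\R^3\setminus\Gamma$, where $W=\{x:\Phi(x)\ne x\}$. Let $E$ be a nonempty closed set of locally finite $\Ha^2$ measure which equals the support of $\Ha^2\res E$. We call $E$ \emph{minimizing} (with respect to $\Gamma$) if $[\Phi(E),E]\ge0$ for all admissible $\Phi$.
\end{definition}

This is the notion used in \cite{DG1,DG2}. David's \emph{sliding minimality} \cite[Section 1.1]{David} is a stronger requirement. Its competitors are the sets $\Psi(E)$, where $\Psi:E\to\R^3$ is Lipschitz, is the identity outside a bounded set, maps $E\cap\Gamma$ into $\Gamma$, and is homotopic to the identity under the last two constraints.

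Let $\Y$ be the union of three half-planes meeting along a line at angles $\frac{2\pi}3$, and $\T$ the cone over the edges of a regular tetrahedron centered at $0$. Set $\beta:=\arccos\frac13$ and $\lambda_T:=\pi-\beta$, and note that $\sin\frac\beta2=\frac1{\sqrt3}$. If three arcs of length $\beta$ leave a point $O\in\Sf$ at angles $\frac{2\pi}3$, their ends span a triangle with angles $\frac{2\pi}3$. To \emph{inflate} $O$ means to replace the three arcs by the sides of this triangle.

We need two families of \emph{bent cones} (Figure \ref{f:bent}). For $\mu\in[-1,1]$ let $\Y_\mu$ be the set where the maximum of the three functions
\begin{equation}\label{e:Ymu}
x_2\,,\qquad -x_2\,,\qquad \sqrt{3-\mu^2}\,x_1+\mu|x_3|
\end{equation}
is attained at least twice. It comes with the corner given by
\begin{equation}\label{e:theta}
P,Q=\big(\cos\tfrac\theta2,\pm\sin\tfrac\theta2,0\big)\,,\qquad \tan\tfrac\theta2=\sqrt{3-\mu^2}\,.
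\end{equation}
As $|\mu|$ goes from $0$ to $1$, the angle $\theta$ decreases from $\frac{2\pi}{3}$ to $\lambda_T$. Write $\mu=\sqrt3\sin\gamma$ with $|\gamma|\le\frac\beta2$. The link $\Y_\mu\cap\Sf$ consists of the quadrilateral $PAQB$, where $A,B=(-\sin\gamma,0,\pm\cos\gamma)$, and of an edge $AB$ of length $\pi-2\gamma>\beta$. The edges at $P$, and those at $Q$, form the angle $\alpha$ with $2\cos\frac\alpha2=|\mu|$.

For $\mu>-1$ we have $\langle A,P\rangle<\frac13$, so all the edges at $A$ are longer than $\beta$. We let $\T_\mu$ be the cone obtained from $\Y_\mu$ by inflating $A$. (The new triangle misses $PB$ and $QB$: for $\mu\le0$ it lies in $\{x_3>0\}$, and for $\mu>0$ the faces $PAB$ and $QAB$ are convex.) Observe that $\Y_0=\Y$ and $\T_0=\T$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[thick] (0,1)--(.7,0)--(0,-1)--(-.7,0)--cycle;
\draw[thick] (0,1) .. controls (0,1.7) and (1.5,1.6) .. (1.5,0) .. controls (1.5,-1.6) and (0,-1.7) .. (0,-1);
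\fill[red] (.7,0) circle (2pt) (-.7,0) circle (2pt);
\node[right] at (.7,0) {$P$}; \node[left] at (-.7,0) {$Q$};
\node[left] at (0,1.05) {$A$}; \node[left] at (0,-1.05) {$B$};
\begin{scope}[xshift=5cm]
\draw[thick] (.3,.6)--(.7,0)--(0,-1)--(-.7,0)--(-.3,.6)--cycle;
\draw[thick] (.3,.6) to[bend right=30] (0,1.1) to[bend right=30] (-.3,.6);
\draw[thick] (0,1.1) .. controls (0,1.7) and (1.5,1.6) .. (1.5,0) .. controls (1.5,-1.6) and (0,-1.7) .. (0,-1);
\fill[red] (.7,0) circle (2pt) (-.7,0) circle (2pt);
\node[right] at (.7,0) {$P$}; \node[left] at (-.7,0) {$Q$};
\node[left] at (0,-1.05) {$B$};
\end{scope}
\end{tikzpicture}
\caption{Schematic pictures of the links of $\Y_\mu$ (left) and $\T_\mu$ (right).}\label{f:bent}
\end{figure}

\begin{theorem}\label{t:main}
Let $\Gamma$ be a corner of angle $\theta\in(0,\pi]$ and let $E$ be a cone with vertex $0$ which is minimizing with respect to $\Gamma$. Then $E$ is one of the following:
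\begin{itemize}
\item[(a)] a plane, a cone $\Y$, or a cone $\T$, in any position with respect to $\Gamma$;
\item[(b)] a cone as in (a), from one of whose sheets an open planar sector with boundary $\Gamma$ has been removed;
\item[(c)] for $\theta=\pi$ only: two half-planes bounded by $\Gamma$, at an angle in $(\frac{2\pi}3,\pi)$;
\item[(d)] for $\lambda_T<\theta<\frac{2\pi}3$ only: up to an isometry of the pair $(E,\Gamma)$, one of the four cones $\Y_{\pm\mu}$, $\T_{\pm\mu}$, where $\mu^2=3-\tan^2\frac\theta2$.
\end{itemize}
All the cones in (a), (b), and (c) are minimizing, and even sliding minimal.
\end{theorem}

Each of the four types in (d) does occur, but three of them only for some angles.

\begin{theorem}\label{t:bent}
\begin{itemize}
\item[(i)] There is $\mu_*\in[\frac{\sqrt3}2,1)$ such that $\Y_\mu$ is minimizing if and only if $\mu\ge-\mu_*$.
\item[(ii)] The set of $\mu$ for which $\T_\mu$ is minimizing is a compact subset of $(-1,1)$ which contains a neighborhood of $0$.
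\end{itemize}
\end{theorem}

The classification is therefore complete for every angle outside $(\lambda_T,\frac{2\pi}3)\approx(109.47^\circ,120^\circ)$. It is also complete near the two ends of this interval: among the cones in (d), only $\Y_{|\mu|}$ is minimizing for $\theta$ close to $\lambda_T$, and all four are for $\theta$ close to $\frac{2\pi}3$. We do not determine the value of $\mu_*$, which corresponds to an angle below $112.63^\circ$. Nor do we determine the set in (ii), or show that it is an interval.

The case $\theta=\pi$ reads as follows.

\begin{corollary}\label{c:line}
A cone is minimizing with respect to a line $\ell$ through its vertex if and only if it is sliding minimal, if and only if it is a plane, a $\Y$, a $\T$, a half-plane bounded by $\ell$, or two such half-planes at an angle $\ge\frac{2\pi}3$.
\end{corollary}

For $E\supset\ell$ this is \cite[Theorem 1.2]{DG2}. The case in which $E\cap\ell$ is a half-line is left open in \cite[Section 1.2]{DG1}, and the corollary completes the list of sliding minimal cones of $\R^3$ discussed in \cite[Sections 1.2 and 2]{David}.

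\subsection{The main idea}
The deformation introduced in \cite{DG2} pushes the cone over a face of the link \emph{inward}, onto its medial axis. It reduces every minimizing cone to one with at most four faces. When $P$ and $Q$ are not antipodal this does not finish the proof, because the wire can be placed so that it obstructs every quadrilateral face. We then push faces \emph{outward}, until two of them which touched only at the origin collide along a surface. This gains area in all the remaining cases except the bent cones.

The bent cones with small $|\mu|$ survive because a competitor has to span the wire. We record this constraint by a parity on the complement of the competitor, and calibrate with vector fields which depend on the parity and are constant on either side of the plane of $\Gamma$.

\subsection{Sketch of the proof}
We adapt the language of \cite{DG1,DG2}. The points $P$ and $Q$ are the \emph{pins}. A \emph{stationary net} is a finite union $\N\subset\Sf$ of geodesic arcs with two properties. Near each of its points other than the pins, $\N$ is either one arc or three arcs meeting at angles $\frac{2\pi}3$ (a \emph{triple point}). Any two arcs ending at a pin form an angle $\ge\frac{2\pi}3$. The \emph{degree} of a pin is the number of arcs ending there, and it may be $0$. A pin of degree $2$ with angle $\pi$ is \emph{flat}.

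Let $S(P)$ be the sum of the unit tangent vectors of the arcs leaving $P$, and similarly for $Q$. Since $x\times x'$ is constant along a geodesic, summing over the edges as in \cite[Lemma 5.2]{DG2} gives $P\times S(P)+Q\times S(Q)=0$. In particular
\begin{equation}\label{e:balance}
|S(P)|=|S(Q)|\,,
\end{equation}
and this holds for each connected component of $\N$ separately.

The \emph{faces} are the components of $\Sf\setminus\N$. A pin \emph{blocks} a face if it belongs to the face, or if the face has an angle different from $\frac{2\pi}3$ at the pin. A face is \emph{free} if it is a convex polygon with angles $\frac{2\pi}3$ and is not blocked. In a connected net a face with all angles $\le\pi$ is convex (cf.\ \cite[Lemma B.1]{DG1}). Hence, if $\N$ is connected and is not a great circle, every face is either blocked or free.

The first two propositions are proved in Section \ref{s:deform}.

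\begin{proposition}\label{p:link}
The link $E\cap\Sf$ of a minimizing cone is a stationary net.
\end{proposition}

\begin{proposition}[Collapsing a free face]\label{p:collapse}
A free face of the link of a minimizing cone is a biangle or a triangle. If its sides are replaced by its medial axis, the cone over the new net is minimizing.
\end{proposition}

The medial axis of a biangle is the half great circle bisecting it, and collapsing a triangle is the inverse of inflating a point. The outward deformations of Section \ref{s:outward} give the next statement.

\begin{proposition}\label{p:excluded}
None of the following cones is minimizing:
\begin{itemize}
\item[(i)] the union of $D$ and a plane which meets $D$ only at the origin;
\item[(ii)] the \emph{prism}, obtained by inflating a vertex of the link of $\T$, for any position of $\Gamma$;
\item[(iii)] the cone obtained from $\Y_\mu$, $-1<\mu<0$, by replacing a half great circle in the interior of $AB$ with the sides of the biangle of angle $\frac{2\pi}3$ which it bisects;
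\item[(iv)] the cone obtained from $\Y_\mu$, with $|\mu|<1$ and $|AB|>2\beta$, by inflating both $A$ and $B$.
\end{itemize}
\end{proposition}

The last two ingredients are proved in Sections \ref{s:nets} and \ref{s:bent}. The latter also contains the proof of Theorem \ref{t:bent}.

\begin{proposition}\label{p:base}
The cone over a connected stationary net without free faces is as in Theorem \ref{t:main}(a), (b), or (c), or it is isometric, together with $\Gamma$, to some $\Y_\mu$ with $0<|\mu|<1$.
\end{proposition}

\begin{proposition}\label{p:calibration}
$\Y_\mu$ is sliding minimal for $-\frac{\sqrt3}2\le\mu\le1$, and $\T_\mu$ is sliding minimal for $|\mu|$ small.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\N$ be the link of $E$, a stationary net by Proposition \ref{p:link}.

\medskip

{\bf Step 1. $\N$ is connected.} Otherwise some component $\N_0$ contains at most one pin. By \eqref{e:balance} the faces of $\N_0$ are convex, so any other component lies in an open hemisphere. The extreme points of the convex hull of such a component can only be pins. Hence there is exactly one other component, the arc $D\cap\Sf$. If $\N_0$ has a triple point, one of its faces misses this arc and is free, and we collapse it using Proposition \ref{p:collapse}. After finitely many steps $\N_0$ becomes a great circle, against Proposition \ref{p:excluded}(i).

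\medskip

{\bf Step 2. Induction on the number of faces.} If $\N$ has no free face, we apply Proposition \ref{p:base}. Otherwise we collapse a free face $F$ and get the link $\tilde\N$ of a minimizing cone with fewer faces, which we may assume to be in the list. The third edge at a vertex of $F$, if there is one, prolongs the medial axis. So at each vertex of $F$ the net $\tilde\N$ either ends or continues straight.

Suppose $\tilde\N$ is of type (a) or (b). Then $\tilde\N=\N_0\setminus I$, where $\N_0$ is the link of a plane, a $\Y$ or a $\T$, and $I$ is either empty or an open arc from $P$ to $Q$ within an edge. The vertices of $F$ are not junctions of $\N_0$. Thus either $F$ is a biangle and $\N_0$ is a great circle, or $F$ comes from inflating a junction of $\N_0$. It follows that $\N=\N_1\setminus I$, where $\N_1$ is the link of a $\Y$, a $\T$, or a prism. In the first two cases $E$ is of type (a) or (b). The prism with $I=\emptyset$ is excluded by Proposition \ref{p:excluded}(ii). If $I\ne\emptyset$, the edge containing $I$ borders at most two of the three quadrilaterals of the prism. The third is then free, against Proposition \ref{p:collapse}.

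The net $\tilde\N$ is not of type (c), since such a net has no triple point and no edge longer than $\pi$.

Suppose $\tilde\N$ is the link of $\Y_\mu$, $0<|\mu|<1$. If $F$ is a triangle, it is centered at $A$ or $B$, and $E$ is isometric to $\T_\mu$. If $F$ is a biangle, its medial axis lies in an edge longer than $\pi$. This edge is $AB$, so $\mu<0$ and we contradict Proposition \ref{p:excluded}(iii).

Finally suppose $\tilde\N$ is the link of $\T_\mu$, $0<|\mu|<1$. All its edges are shorter than $\pi$, so $F$ is a triangle. If $F$ is centered at a vertex of the triangle of $\T_\mu$, the latter becomes a free quadrilateral of $\N$, which is impossible. If $F$ is centered at $B$, we contradict Proposition \ref{p:excluded}(iv).

\medskip

{\bf Step 3. The converse.} The cones in (a) minimize among all compactly supported Lipschitz deformations \cite{Taylor,LM}, and those in (c) are sliding minimal by \cite{David}. Let $E$ be as in (b), and let $\Sigma$ be the closure of the removed sector. A sliding deformation $\Psi$ of $E$ maps $\Gamma$ into $\Gamma$. As $\Sigma$ is a Lipschitz retract of $\R^3$, we can extend $\Psi$ to a compactly supported Lipschitz deformation of $E\cup\Sigma$ with $\Psi(\Sigma)\subset\Sigma$. Then $[\Psi(E),E]\ge[\Psi(E\cup\Sigma),E\cup\Sigma]\ge0$.
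\end{proof}

\subsection{Relation with earlier work}
The new material is in Propositions \ref{p:excluded}--\ref{p:calibration} and Theorem \ref{t:bent}. Our debts are the following.
\begin{itemize}
\item Proposition \ref{p:collapse} is a quick consequence of the convex face lemma \cite[Proposition 1.6]{DG2}. The induction on collapsed faces and the identity \eqref{e:balance} also come from \cite{DG2}. We do not use the main theorem of that paper.
\item For a line, Proposition \ref{p:link} corresponds to \cite[Proposition 4.3]{DG1} and \cite[Proposition 2.1]{David}; see also \cite{AA}. Lemma \ref{l:relaxed} plays the role of the relaxed conditions of \cite[Section 10]{DG1} and \cite[Proposition 1.4]{DG2}.
\item The reduction to a four-cycle in Section \ref{s:nets} parallels \cite[Section 5]{DG2}, and the rhombus of normals used there appears, for another purpose, in \cite[Section 2]{DG2}.
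\item Section \ref{s:bent} combines the paired calibrations of Lawlor and Morgan \cite{LM} with Brakke's idea of calibrating on a covering of the complement of the wire \cite{Brakke}; see \cite{ABP} for a $BV$ formulation. Tilted halves of $\Y$ also occur in \cite{Cavallotto}, where the boundary is a plane.
\end{itemize}

\section{Deformations which may touch the wire}\label{s:deform}

In the next two lemmas $E$ is the cone over a finite union of geodesic arcs whose only vertices, apart from the pins, are triple points. We call a Lipschitz map $\Psi:E\to\R^3$ \emph{relaxed} if it is the identity on $E\cap\Gamma$ and outside a bounded set, and
\[
(1-t)x+t\Psi(x)\notin\Gamma\qquad\text{for all }x\in E\setminus\Gamma\text{ and }0\le t<1\,.
\]

\begin{lemma}\label{l:relaxed}
If $E$ is minimizing, $\Psi$ is relaxed and $\Lambda$ is admissible, then $[\Lambda(\Psi(E)),E]\ge0$.
\end{lemma}

\begin{proof}
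Compositions of admissible maps are admissible, so it is enough to find admissible maps $G$ with $\Ha^2(G(E)\setminus\Psi(E))$ arbitrarily small. Let $\Psi$ be the identity outside $B_R$, and set $d:=\dist(\cdot,\Gamma)$ and $\chi(s):=\min\{1,(s-1)^+\}$. For small $\rho>0$ define
\[
t(x):=\chi\Big(\frac{d(x)}\rho\Big)\Big(1-\rho^2+\rho^2\chi\Big(\frac{d(\Psi(x))}\rho\Big)\Big)\,,\qquad G(x):=x+t(x)(\Psi(x)-x)\,.
\]
On $E$ we have $|\Psi(x)-x|\le C\dist(x,E\cap\Gamma)\le Cd(x)$, so the gradient of $G$ is bounded independently of $\rho$. Thus the image of $E\cap B_R\cap\{d<2\rho\}$ has area $O(\rho)$. Where $d\ge2\rho$, the map $G-\Psi$ has gradient $O(\rho)$ and vanishes unless $d\circ\Psi<2\rho$. Denoting by $J$ the Jacobian of $\Psi$, we obtain
\[
\Ha^2(G(E)\setminus\Psi(E))\le C\rho+\int_{E\cap B_R\cap\{d\circ\Psi<2\rho\}}J\,.
\]
This tends to $0$, since by the area formula $J=0$ a.e.\ on $\Psi^{-1}(\Gamma)$.

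Now extend $\Psi$ to a Lipschitz map on $\R^3$, and $G$ by the same formula. For $x$ in the compact set $K:=E\cap\overline B_R\cap\{d\ge\rho\}$ the closed segment from $x$ to $G(x)$ misses $\Gamma$. The same is then true on a compact neighborhood $K'$ of $K$. Multiplying $t$ by a cutoff which is supported in $K'$ and equals $1$ on $K$ makes $G$ admissible, and does not change it on $E$.
\end{proof}

\begin{lemma}\label{l:area}
Let $\Psi$ be relaxed, let $J$ be its Jacobian, and set $J_0:=1+\dv_E(\Psi-\mathrm{id})$. For every bounded Borel set $K\subset E$,
\begin{equation}\label{e:area}
[\Psi(E),E]\le\Ha^2\big(\Psi(K)\setminus\Psi(E\setminus K)\big)-\int_KJ_0+\int_{E\setminus K}(J-J_0)\,.
\end{equation}
Where $\Psi(x)=x+h(x)e$ for a fixed vector $e$, on a sheet of $E$ with unit normal $n$, we have:
\begin{itemize}
\item[(1)] $J=|J_0|$ if $e\perp n$;
\item[(2)] $J-J_0\le C|\nabla h|^2$ if $|\nabla h|$ is small;
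\item[(3)] $J_0=J\langle n,\nu\rangle$ if $\langle n,e\rangle>0$, where $\nu$ is the unit normal to the image with $\langle\nu,e\rangle>0$.
\end{itemize}
\end{lemma}

\begin{proof}
The divergence theorem on each sheet gives $\int_E(J_0-1)=0$, because the conormals cancel along the triple lines and $\Psi=\mathrm{id}$ on $E\cap\Gamma$. So \eqref{e:area} follows from the area formula. The other claims follow from the cofactor identity $J\nu=J_0n-\langle n,e\rangle\nabla h$, where $\nabla h$ is the tangential gradient.
\end{proof}

\subsection{Proof of Proposition \ref{p:link}}
By Taylor's theorem \cite{Taylor}, near each point outside $\Gamma$ the set $E$ is a $C^1$ perturbation of a plane, a $\Y$ or a $\T$. As $E$ is a cone, away from the pins its link $\N$ is a locally finite union of geodesic arcs meeting at triple points.

\medskip

{\bf Step 1. Finiteness.} Let $\rho$ be the distance from $P$ in $\Sf$, and $\rho'$ its derivative with respect to arclength on $\N$. Fix $r_0<\min\{\theta,\frac\pi2\}$. For $g\in C_c^1(0,r_0)$, integrating the derivative of $g(\rho)\rho'$ over $\N$ gives
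\[
\int_\N g'(\rho)\rho'^2+g(\rho)(1-\rho'^2)\cot\rho=0\,.
\]
Choosing $g\ge 0$ nondecreasing on $(0,\frac{r_0}2]$ and equal to $1$ on $[\eps,\frac{r_0}2]$, and letting $\eps\downarrow0$, we see that $(1-\rho'^2)\cot\rho$ is integrable near $P$.

Suppose there is a triple point at a small distance $r$ from $P$. Starting there, walk along $\N$ for a length $\frac r2$, choosing at each vertex $x$ an edge which makes an angle $\le\frac\pi3$ with $P\times x$. The quantity $\langle P\times x,x'\rangle$ is constant on each edge, so it is at least $\frac12\sin\frac r2$ along the path. Hence $\sqrt{1-\rho'^2}\ge\frac16$ on the path. Moreover the longitude increases, by less than $2\pi$, so the path is simple. It thus contributes a fixed positive amount to the integral of $(1-\rho'^2)\cot\rho$ over $\{\rho<2r\}$. Therefore triple points do not accumulate at $P$, nor at $Q$, and $\N$ is a finite union of arcs.

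\medskip

{\bf Step 2. Angles at the pins.} Suppose that two arcs form an angle $\alpha<\frac{2\pi}3$ at $P$. Choose coordinates so that $P=e_3$ and the two sheets lie in $\{|x_2|=x_1\tan\frac\alpha2\}$ near $P$. Let $\zeta(x_1,x_3)\ge0$ be a bump function with small support around $(0,1)$. On these two sheets, near $P$, replace $x_2$ by $\sgn(x_2)(|x_2|-\eps\zeta)^+$. This map is relaxed. It sends both halves of $K=\{|x_2|<\eps\zeta\}$ onto the same planar set, of area at least $c\eps$. By Lemma \ref{l:area} the area changes by at most $(1-2\cos\frac\alpha2)c\eps+C\eps^2$, which is negative for small $\eps$. This contradicts Lemma \ref{l:relaxed}. \qed

\subsection{Proof of Proposition \ref{p:collapse}}
We use the following result.

\begin{lemma}[{\cite[Proposition 1.6 and Step 5 of its proof]{DG2}}]\label{l:DG}
Let $F$ be a convex spherical polygon with angles $\frac{2\pi}3$. Let $C$, $\Sigma$, and $\Sigma'$ be the closed cones over $F$, over $\partial F$, and over the medial axis of $F$ (the points of $F$ with at least two nearest sides). There is $\eta\ge0$ with the following properties. If $\eta=0$, the medial axis consists of the arcs joining one point to all the vertices. For each $\delta>0$ there is a Lipschitz map $\Phi:\Sigma\to C$, equal to the identity outside a bounded set and on the half-lines through the vertices, such that
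\[
\Phi(\Sigma)\cap B_1=\Sigma'\cap B_1\qquad\text{and}\qquad[\Phi(\Sigma),\Sigma]\le\delta-\eta\,.
\]
\end{lemma}

Let $F$ be a free face, and extend $\Phi$ by the identity to $E$. The wire meets $C$ only at the origin or along half-lines through vertices of $F$. The union of these half-lines is an extreme subset of the convex set $C$, and $\Phi$ fixes it. Hence $\Phi$ is relaxed.

Set $\tilde E:=(E\setminus\Sigma)\cup\Sigma'$, and let $\Lambda$ be an admissible map for which $W\cup\Lambda(W)\subset B_1$. Lemma \ref{l:relaxed} gives
\[
0\le[\Lambda(\Phi(E)),E]\le[\Lambda(\tilde E),\tilde E]+\delta-\eta\,.
\]
We let $\delta\downarrow0$. By scaling, $\tilde E$ is minimizing, and the choice $\Lambda=\mathrm{id}$ gives $\eta=0$. So the link of $\tilde E$ has a point in $F$ where as many arcs meet as $F$ has vertices. By Proposition \ref{p:link} there are at most three. \qed

\section{Pushing faces outward}\label{s:outward}

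Here we prove Proposition \ref{p:excluded}. In each case we contradict Lemma \ref{l:relaxed}. We denote by $\psi$ a radial logarithmic cutoff: a compactly supported Lipschitz function with values in $[0,1]$, equal to $1$ on a prescribed ball, for which $\sup|\nabla\psi|$ and $\int_E|\nabla\psi|^2$ are as small as we wish.

\subsection{A plane and a sector}
Use linear coordinates, not necessarily orthonormal, in which the plane is $\{x_3=0\}$ and $D=\{x_2=0,\ x_3\ge|x_1|\}$. Take $\psi=1$ on the square $|x_1|+|x_2|\le2$ of the plane, and write $b:=(1-|x_1|)^+$. Let $\Psi$ be the identity on $D$, and
\[
\Psi(x_1,x_2,0):=\Big(x_1,\ \sgn(x_2)\min\big\{|x_2|,2(|x_2|-b)^+\big\},\ \min\big\{\psi,|x_1|+|x_2|\big\}\Big)\,.
\]
For $t<1$ the second coordinate of $(1-t)x+t\Psi(x)$ vanishes only if $x_2=0$, and then the third is at most $t|x_1|$. So $\Psi$ is relaxed.

The square $|x_1|+|x_2|\le1$ is mapped into $D$, and the rest of the plane into the graph of $\psi$. Hence $\Psi(E)\subset E':=D\cup\operatorname{graph}\psi$, and $[E',E]\le C\int|\nabla\psi|^2$. Near $(0,0,1)\notin\Gamma$ the set $E'$ consists of two crossing planes. By Taylor's theorem some admissible $\Lambda$, independent of $\psi$, strictly decreases its area there. For a suitable $\psi$ we get $[\Lambda(\Psi(E)),E]<0$.

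\subsection{The prism}
Write $x=(x',x_3)$, with polar coordinates $(r,\varphi)$ for $x'$. Let $c(\varphi)$ be the cosine of the distance from $\varphi$ to $\frac{2\pi}3\mathbb Z$, and $f:=rc/\sqrt2$. The prism consists of the graphs of $\pm f$ and of three vertical sheets between them, over the half-lines where $c=\frac12$.

By Proposition \ref{p:collapse} we may assume that the three quadrilaterals are blocked. Then one pin, say $P$, blocks two of them and lies on a vertical sheet, while $Q$ lies in the closure of the third. So the longitudes $\varphi_P,\varphi_Q$ cut the circle into two arcs of length at least $\frac{2\pi}3$, and $P_3=sf(P')$, $Q_3=s'f(Q')$ for some $s,s'\in[-1,1]$.

\medskip

{\bf Step 1. The deformation.} Let $m(\varphi)$ be affine on the two arcs, with $m(\varphi_P)=s$ and $m(\varphi_Q)=s'$. Then $\Gamma$ lies in the graph of $mf$. Put $\sigma:=(2r)^{-1/2}$ and $\sigma_\eps:=\min\{\sigma,2(\sigma-\eps)^+\}$, and define
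\[
\Psi_\eps(x):=x-\min\{1,\sigma_\eps/f\}\,(x_3-mf)\,e_3\,.
\]
Points move vertically towards the graph of $mf$ and stop when they reach it, so $\Psi_\eps$ is relaxed. On the vertical sheets $J=J_0$. For small $\eps$, over the set $K':=\{f\le\sigma\}$ the graphs of $\pm f$ are both mapped onto the graph of $mf$. Elsewhere they become the graphs of $f-(1-m)\sigma_\eps$ and $-f+(1+m)\sigma_\eps$.

If a graph with gradient $p_0$, $|p_0|^2=\frac12$, is moved vertically to one with gradient $p$, then
\[
J_0\,d\Ha^2=\sqrt{\tfrac23}\,(1+\langle p,p_0\rangle)\,dx'\,,\qquad (J-J_0)\,d\Ha^2\le\tfrac1{\sqrt6}|p-p_0|^2\,dx'\,.
\]
The inequality follows from $\sqrt{1+|p|^2}\le\frac1{\sqrt6}(\frac52+|p|^2)$. We apply \eqref{e:area}, with $K$ the part of the two graphs over $K'$, and find that $\limsup_{\eps\downarrow0}[\Psi_\eps(E),E]$ is at most
\[
\mathcal Q(s,s'):=\int_{K'}\Big(1-2\sqrt{\tfrac23}+\tfrac12|\nabla(mf)|^2\Big)+\sqrt{\tfrac23}\int_{\R^2\setminus K'}\big(|\nabla\sigma|^2+|\nabla(m\sigma)|^2\big)\,.
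\]
The function $\mathcal Q$ is convex and even. So it suffices to show that $\mathcal Q(1,1)$ and $\mathcal Q(1,-1)$ are negative.

\medskip

{\bf Step 2. The estimate.} Set $b:=c^{2/3}\le1$ and $\kappa:=\sqrt{2/3}-\frac12$. Then $K'=\{r\le1/b\}$. Integrating in $r$ and using $c^2+c'^2=1$,
\[
\mathcal Q=\int_0^{2\pi}\Big[\frac{b(1+m^2)}{4\sqrt6}-\frac{\kappa-m^2/8}{b^2}+\Big(\frac18+\frac1{\sqrt6}\Big)bm'^2+\frac38b'mm'\Big]\,d\varphi\,.
\]
The mean values of $c$ and $1/c$ are $\frac{3\sqrt3}{2\pi}$ and $\frac3\pi\log(2+\sqrt3)$. Jensen's inequality therefore yields
\[
\int b<5.54\,,\qquad\int b^{-2}>8.52\,.
\]
For $m\equiv1$ we get $\mathcal Q(1,1)<\frac{5.54}{2\sqrt6}-8.52(\kappa-\frac18)<0$.

For $(s,s')=(1,-1)$ we have $\int m^2=\frac{2\pi}3$ and $\int m'^2\le\frac9\pi$. The first term of $\mathcal Q$ contributes at most
\[
\tfrac1{4\sqrt6}\big(5.54+\tfrac{2\pi}3\big)<0.78\,.
\]
Writing $b^{-2}=1+(b^{-2}-1)$, we see that the second contributes at most
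\[
-\big(2\pi\kappa-\tfrac\pi{12}\big)-\big(\kappa-\tfrac18\big)(8.52-2\pi)<-2.15\,.
\]
An integration by parts on each arc gives
\[
\int b'mm'=\tfrac12\big(b(\varphi_P)+b(\varphi_Q)\big)\int m'^2-\int bm'^2\,,
\]
and $b(\varphi_P)=2^{-2/3}<0.63$. So the last two terms contribute at most
\[
\big(\tfrac1{\sqrt6}-\tfrac14+\tfrac3{16}\cdot1.63\big)\tfrac9\pi<1.33\,.
\]
Altogether $\mathcal Q(1,-1)<-0.04$.

\subsection{A bent cone with a biangle}
From now on we use the vectors
\begin{equation}\label{e:vectors}
v_1:=\tfrac12e_2\,,\qquad v_2:=-\tfrac12e_2\,,\qquad w(t):=\tfrac{\sqrt3}2(\cos t,0,\sin t)\,.
\end{equation}
For every $t$ the points $v_1,v_2,w(t),w(t+\beta)$ span a regular tetrahedron of side $1$. In $\{\pm x_3\ge0\}$ the functions \eqref{e:Ymu} are twice the scalar products of $x$ with $v_1,v_2,w(\pm\gamma)$.

In case (iii) the closed cones over the quadrilateral and over the biangle are
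\[
C=\big\{\langle x,w(\pm\gamma)\rangle\ge\tfrac12|x_2|\text{ for both signs}\big\}\,,\qquad Z=\big\{\langle x,-w(t)\rangle\ge\tfrac12|x_2|\big\}\,,
\]
for some $|t|<|\gamma|<\frac\beta2$. Note that $C\cap Z=\{0\}$ and that $C=\{x_1\ge k(x_2,x_3)\}$ for a piecewise linear $k$. The cone $E$ consists of $\partial C$, $\partial Z$, and two sectors in $\{x_2=0\}$. Take $\psi=1$ on the bounded set $K:=\partial Z\cap\{k-x_1\le1\}$, and let
\[
\Psi(x):=x+\min\{\psi,k-x_1\}\,e_1\,.
\]
This map fixes $\partial C\supset\Gamma$, is relaxed, and sends $K$ into $\partial C$. On the two sectors $J=J_0$. So Lemma \ref{l:area} gives
\[
[\Psi(E),E]\le-\int_KJ_0+O\Big(\int_E|\nabla\psi|^2\Big)\,.
\]
On $K$ the normals of Lemma \ref{l:area}(3) are $n=v_i+w(t)$ and $\nu=w(\pm\gamma)-v_i$, with $i\in\{1,2\}$. As $|t\mp\gamma|<\beta$,
\[
\langle n,\nu\rangle=\tfrac34\cos(t\mp\gamma)-\tfrac14>0\,.
\]
Thus $\int_KJ_0$ is positive and independent of $\psi$, and $[\Psi(E),E]<0$ for a suitable $\psi$.

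\subsection{A bent cone with two triangles}
In case (iv) we have $-\frac\beta2<\gamma<\frac\pi2-\beta$. The cone $E$ is symmetric with respect to $\{x_3=0\}$, and the triangle around $A$ lies in $\{x_3>0\}$. The inner normals $n$ to the cone over this triangle are $w(\gamma+\beta)-v_i$, $i=1,2$, and $w(\gamma+\beta)-w(\gamma)$. Their third components are $\frac{\sqrt3}2\sin(\gamma+\beta)$ and $\cos(\gamma+\frac\beta2)$, and both numbers exceed $\frac12$.

Let $K$ be the bounded part of the cones over the sides of the two triangles where $|x_3|\le1$, and take $\psi=1$ on $K$. Set
\[
\Psi(x):=x-\min\{\psi,x_3\}\,\frac{A}{\cos\gamma}\qquad\text{for }x_3\ge0\,,
\]
and extend $\Psi$ by symmetry. It is relaxed, because $\Gamma\subset\{x_3=0\}$. The other sheets of $E\cap\{x_3>0\}$ are parallel to $A$, and on them $J=J_0$. The two halves of $K$ are mapped bijectively onto the same triangle $\Delta\subset\{x_3=0\}$. By Lemma \ref{l:area},
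\[
[\Psi(E),E]\le\int_\Delta(1-2n_3)+O\Big(\int_E|\nabla\psi|^2\Big)\,,
\]
which is negative for a suitable $\psi$. This completes the proof of Proposition \ref{p:excluded}. \qed

\section{Classification of nets without free faces}\label{s:nets}

In this section we prove Proposition \ref{p:base}. Since distinct great circles meet at two antipodal points, we have the following fact.
\begin{itemize}
\item[($*$)] A simple closed geodesic polygon cannot have exactly one corner. If it has exactly two, they are antipodal, and the two angles on the same side of the polygon are equal.
\end{itemize}
We may assume that $\N$ is not a great circle, so that every face is blocked. We distinguish three cases according to the number $k:=|S(P)|=|S(Q)|\in[0,1]$.

\medskip

{\bf Step 1. The case $k=0$.} Each pin has degree $0$, has degree $3$, or is flat, and it blocks at most two faces. Forgetting the flat pins, $\N$ is a cubic graph with $n$ vertices and $\frac n2+2\le4$ faces, all convex with angles $\frac{2\pi}3$. If one face is a biangle, its neighbors have a side of length $\pi$. They are then biangles too, and we find $\Y$. Otherwise, counting sides, $n=4$ and the faces are four triangles. They are equilateral, and we find $\T$.

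\medskip

{\bf Step 2. The case $k=1$.} Each pin has degree $1$, or degree $2$ and an angle $\frac{2\pi}3$. It blocks one face, so there are at most two faces. If there is only one, $\N$ is a tree with at most two leaves. Hence it is an arc from $P$ to $Q$, which is of type (b).

If there are two faces, $\N$ has exactly one cycle. A corner of the cycle is either a pin, or the root of a tree whose leaves are pins. In both cases the pin blocks the face on the side where the angle is $\frac{4\pi}3$. Since both faces are blocked, the cycle has exactly two corners, with their angles $\frac{4\pi}3$ on opposite sides. This contradicts ($*$).

\medskip

{\bf Step 3. The case $0<k<1$, with at most two triple points.} Now both pins have degree $2$ and an angle in $(\frac{2\pi}3,\pi)$. If $n$ is the number of triple points, there are $\frac n2+2\le4$ faces, so $n\in\{0,2,4\}$. If $n=0$, then ($*$) gives type (c). Note also that, by ($*$), a cycle with exactly one triple point must contain both pins.

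Let $n=2$. By the last remark the triple points $A,B$ are joined by three paths. If two of these contain no pin, they bound a biangle. The first and last edges of the third path then lie on one half great circle from $A$ to $B$. The edge $PQ$ lies on the same great circle, and the pins are flat, a contradiction. So the three paths are $AB$, $APB$, and $AQB$.

The reflection which reverses the edge $AB$ exchanges the geodesic rays leaving $A$ and $B$ towards $P$. These rays lie on distinct great circles, so they meet only on the mirror, which they reach simultaneously. Since the net is embedded, $P$ is their first meeting point. The same holds for $Q$. Hence $\N$ and its pins are determined up to isometry by $|AB|=:\pi-2\gamma$, and $\N$ is the net defined by \eqref{e:Ymu} with $\mu=\sqrt3\sin\gamma$. Finally $|\mu|=k\in(0,1)$.

\medskip

{\bf Step 4. The case $0<k<1$, with four triple points.} We show that this does not occur. There are four faces, so none of them is adjacent to both pins. Forgetting the pins we get a connected cubic graph with four vertices and no loops. If it is the complete graph, the pins lie on opposite edges. Otherwise it is a $4$-cycle with two opposite edges doubled, and each double edge bounds a face and carries a pin. In both cases, deleting the pins and their edges leaves a cycle $X_1X_2X_3X_4$ which separates $P$ from $Q$. It turns by $\frac\pi3$ in one direction at the two neighbors of $P$, and in the other direction at the two neighbors of $Q$.

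Let $n_i=x\times x'$ be the unit normal of the edge from $X_{i-1}$ to $X_i$, and let $\epsilon_i=\pm1$ be the sign of the turn at $X_i$. Then
\[
\langle n_i,n_{i+1}\rangle=\tfrac12\,,\qquad X_i=\tfrac2{\sqrt3}\,\epsilon_i\,n_i\times n_{i+1}\,.
\]
If $n_i=n_{i+2}$, then $X_{i+1}=-\epsilon_i\epsilon_{i+1}X_i$. So $X_i$ and $X_{i+1}$ are antipodal neighbors of the same pin, and that pin is flat, which is false. Therefore $n_1-n_3$ and $n_2-n_4$ are nonzero. They are orthogonal to each other and to $n_1+n_3$ and $n_2+n_4$. In suitable coordinates $n_{1,3}=(\pm a,0,b)$ and $n_{2,4}=(0,\pm c,d)$ with $abcd\ne0$. Thus, for some nonzero $p,q,r$,
\[
X_1=\epsilon_1(-p,-q,r)\,,\quad X_2=\epsilon_2(p,-q,r)\,,\quad X_3=\epsilon_3(p,q,r)\,,\quad X_4=\epsilon_4(-p,q,r)\,.
\]

If the signs do not alternate, we may assume $\epsilon_1=\epsilon_2=-\epsilon_3=-\epsilon_4$. The reflection in $\{x_1=0\}$ then maps the edge $X_4X_1$ onto the edge $X_2X_3$. But $X_4$ and $X_1$ lie on opposite sides of the mirror. So the two edges intersect, a contradiction.

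If the signs alternate, let $X_1,X_3$ be the neighbors of $P$. The rotation by $\pi$ about the $x_3$-axis exchanges the geodesic rays leaving $X_1$ and $X_3$ towards $P$. Their great circles are distinct, so they do not pass through the axis, and the rotation maps their common point $P$ to $-P$. The first ray thus reaches $P$ at time $|X_1P|$ and $-P$ at time $|X_3P|$, and one of these two edges is longer than $\pi$. On the other hand, both are sides of a face whose angles are all smaller than $\pi$, which is convex. This is again a contradiction. \qed

\section{Minimality of the bent cones}\label{s:bent}

\subsection{Proof of Proposition \ref{p:calibration}}

{\bf Setup.} Let $\Pi:=\{x_3=0\}$ and $H^\pm:=\{\pm x_3>0\}$. Let $E$ be $\Y_\mu$, or $\T_\mu$ with $|\mu|$ small. We denote by $U_1,U_2,U_3$ the components of $\R^3\setminus E$ which correspond to the three functions \eqref{e:Ymu}. For $\T_\mu$ there is also the open cone $U_4\subset H^+$ over the triangle. With the notation \eqref{e:vectors}, set
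\[
v_1^\pm:=v_1\,,\qquad v_2^\pm:=v_2\,,\qquad v_3^\pm:=w(\pm\gamma)\,,\qquad v_4^\pm:=w(\beta\pm\gamma)\,.
\]
Let $V_0:=v_j^\pm$ on $U_j\cap H^\pm$. Across a sheet of $E$ between $U_i$ and $U_j$, the jump $v_i^\pm-v_j^\pm$ is the unit normal pointing into $U_i$. Moreover $U_3\cap\Pi$ is the interior of $D$. Hence
\begin{equation}\label{e:divV0}
\dv V_0=\Ha^2\res E+\mu\,\Ha^2\res D\,.
\end{equation}
Fix a sliding competitor $E'=\Psi(E)$.

\medskip

{\bf Step 1. Labels and parity.} We work with chains modulo $2$. Since $\Psi$ maps $\Gamma$ into itself and fixes its ends, $\Psi_\#\Gamma=\Gamma$. So, if $\Sigma$ is a union of sheets of $E$ with boundary $0$ or $\Gamma$, then $\Psi_\#\Sigma-\Sigma$ is a compactly supported cycle, and it bounds a bounded set of finite perimeter.

Taking $\Sigma=\partial U_j$, we can change each $U_j$ within a bounded set so that its boundary lies in $E'$. We thus obtain a locally constant \emph{label} on $\R^3\setminus E'$ which equals $j$ on $U_j$ outside a bounded set. Next let $\Sigma$ be the cone over $PB\cup QB$, so that $\partial(U_3\cap H^-)=\Sigma+D$. We obtain a set $G$ which agrees with $U_3\cap H^-$ outside a bounded set and has boundary $\Psi_\#\Sigma+D$. Its indicator function is locally constant off $E'\cup D$, and jumps across $D\setminus E'$.

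Call a point $x\notin E'\cup\Pi$ \emph{even} if the statements ``$x\in G$'' and ``$x\in H^-$ and $x$ has label $3$'' are both true or both false, and \emph{odd} otherwise. The odd points form a bounded set, and:
\begin{itemize}
\item[($**$)] the parity changes across $\Pi\setminus E'$ exactly at the points of $D$ with label different from $3$ and at the points of $\Pi\setminus D$ with label $3$.
\end{itemize}

\medskip

{\bf Step 2. The calibration.} Fix two vectors $g^\pm$, to be chosen later. On $H^\pm$ let $V:=v_j^\pm$ at even points with label $j$, and $V:=g^\pm$ at odd points. We make one exception: $V:=v_4^-$ at all the points of $H^-$ with label $4$. The field $V$ takes finitely many values and is locally constant off $E'\cup\Pi$, so it is locally $BV$. Since $V-V_0$ has compact support, \eqref{e:divV0} gives
\begin{equation}\label{e:identity}
[E',E]=\int_{E'\cup\Pi}e\,d\Ha^2\,,\qquad\text{where}\quad e\,\Ha^2:=\Ha^2\res E'+\mu\,\Ha^2\res D-\dv V\,.
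\end{equation}
On $E'\setminus\Pi$ we have $e=1-\langle V'-V'',\nu\rangle$, where $V',V''$ are the traces of $V$ and the normal $\nu$ points to the side of $V'$. So $e\ge0$ there, provided that the values of $V$ in each half-space form a set of diameter at most $1$. On $\Pi$ we have
\[
e=\mathbf 1_{E'}+\mu\mathbf 1_D-\tau\,,
\]
where $\tau$ is the upper trace of $\langle V,e_3\rangle$ minus the lower trace.

\medskip

{\bf Step 3. The cones $\Y_\mu$.} Only the labels $1,2,3$ occur. For $0\le\mu\le1$ take $g^\pm:=w(\mp\gamma)$. The diameter condition holds because $|w(\gamma)-w(-\gamma)|=\mu$. We always have $\tau\le\mu$, so $e\ge0$ on $\Pi\cap(E'\cup D)$. On the rest of $\Pi$, ($**$) gives $\tau\in\{0,-\mu\}$, and again $e\ge 0$.

For $-\frac{\sqrt3}2\le\mu<0$ take $g^\pm:=\pm\mu e_3$. Then $|g^\pm-v_i|^2=\frac14+\mu^2\le1$ for $i=1,2$, and $|g^\pm-v_3^\pm|^2=\frac34$. We always have $\tau\le0$, so $e\ge0$ on $\Pi\cap E'$ and on $\Pi\setminus D$. On $D\setminus E'$, ($**$) gives $\tau\in\{\mu,2\mu\}$, and again $e\ge0$.

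In both cases \eqref{e:identity} yields $[E',E]\ge0$.

\medskip

{\bf Step 4. The cones $\T_\mu$: the error term.} Take $g^\pm:=\frac{\sqrt3}6e_1\mp\frac18e_3$. Up to errors $O(\mu)$ we have $v_3^\pm=(\frac{\sqrt3}2,0,0)$ and $v_4^\pm=(\frac{\sqrt3}6,0,\sqrt{2/3})$. So for small $|\mu|$ we have $|g^\pm-v_j^\pm|\le0.95$ for all $j$, and the diameter condition holds. On $\Pi$ we find:
\begin{itemize}
\item $e\ge\frac1{10}$ on $E'$, where the upper side is odd, and where the lower side is odd with label different from $4$;
\item $e=0$ at the remaining points with label $1$, $2$, or $3$, by ($**$);
\item $e\ge-C|\mu|$ on the set $K$ of points of $\Pi\setminus E'$ with label $4$.
\end{itemize}
Setting $\mathcal E:=\int\max\{e,0\}\,d\Ha^2$, we conclude that
\begin{equation}\label{e:error}
[E',E]\ge\mathcal E-C|\mu|\,\Ha^2(K)\,.
\end{equation}
Call a set \emph{controlled} if its area is at most $C\mathcal E$, with $C$ independent of $\mu$ and $E'$. By \eqref{e:error} it remains to show that $K$ is controlled.

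For $j=1,\dots,4$ let $\Omega_j$ be the set of even points of $H^-$ with label $j$, and let $\Omega_4'$ be the set of odd points of $H^-$ with label $4$. To each of these five sets $\Omega$ we attach a part $S_\Omega$ of $\Pi$:
\[
S_\Omega:=D\quad\text{for }\Omega_1,\Omega_2,\Omega_4\,,\qquad\qquad S_\Omega:=\Pi\setminus D\quad\text{for }\Omega_3,\Omega_4'\,.
\]
By ($**$), where $\Omega$ touches $S_\Omega\setminus E'$ the upper side is odd. Hence the trace of $\Omega$ on $S_\Omega$ is controlled.

Let $\partial^*\Omega$ be the reduced boundary in $H^-$, with inner normal $\nu$, and fix a small absolute constant $\eps>0$. If $\Omega$ has label $j$, then outside the controlled set $\{e\ge\eps^2/2\}$ the other side of $\partial^*\Omega$ is one of the five sets, with a label $i\ne j$. There $e=\frac12|\nu-(v_j^--v_i^-)|^2$, so
\begin{equation}\label{e:normal}
|\nu-(v_j^--v_i^-)|\le\eps\,.
\end{equation}

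\medskip

{\bf Step 5. Shadows.} Consider the directions $d(\xi,\eta):=\xi P+\eta Q+\frac1{2\sqrt2}e_3$. Up to errors $O(\mu)$, their scalar products with $v_1^-,\dots,v_4^-$ are $\frac{\sqrt3}4$ times
\[
\xi-\eta\,,\qquad\eta-\xi\,,\qquad\xi+\eta\,,\qquad\tfrac13(\xi+\eta+2)\,.
\]
Say that $d$ \emph{prefers} $j$ if the $j$-th number is strictly the largest. We only use the following directions, and those obtained by exchanging $\xi$ and $\eta$:
\[
d(1,-\tfrac14)\text{ prefers }1\,,\qquad d(1,\tfrac14)\text{ prefers }3\,,\qquad d(0,-\tfrac14)\text{ and }d(\tfrac14,\tfrac14)\text{ prefer }4\,.
\]

Suppose that $d$ prefers the label $j$ of $\Omega$. Let the \emph{shadow} $O$ be the set of $y\in H^-$ such that the line $y+\R d$ meets $S_\Omega$. We claim that $\partial^*\Omega\cap O$ is controlled. If $j\le3$, a point of $U_j\cap H^-$ moving in direction $d$ stays in $U_j$ until it reaches $\Pi$, which it does outside $S_\Omega$. Moreover $U_4\cap H^-=\emptyset$. So $\Omega\cap O$ is bounded, and integrating along the lines parallel to $d$ we get
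\[
\int_{\partial^*\Omega\cap O}\langle d,\nu\rangle=\langle d,e_3\rangle\,\Ha^2(\text{trace of $\Omega$ on $S_\Omega$})\le C\mathcal E\,.
\]
By \eqref{e:normal}, the integrand is bounded below by a positive constant outside a controlled set. The claim follows.

\medskip

{\bf Step 6. Conclusion.} Write $y\in H^-$ as $y=\xi_0P+\eta_0Q-\frac s{2\sqrt2}e_3$, with $s>0$. The line through $y$ with direction $d(\xi,\eta)$ meets $D$ if and only if $\xi_0+s\xi\ge0$ and $\eta_0+s\eta\ge0$.

If this holds for $d(0,-\frac14)$, it holds for $d(1,-\frac14)$. So $H^-$ is covered by a shadow for $\Omega_4'$ and a shadow for $\Omega_1$, and the interface between these two sets is controlled. By symmetry, so is the interface between $\Omega_4'$ and $\Omega_2$. Similarly, if the condition holds for both $d(1,\frac14)$ and $d(\frac14,1)$, it holds for $d(\frac14,\frac14)$. So the interface between $\Omega_4$ and $\Omega_3$ is controlled.

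Now $\langle v_4^--v_i^-,e_1\rangle$ is positive for $i=1,2$ and negative for $i=3$. By \eqref{e:normal} there is $c>0$ such that, outside a controlled set, $\langle\nu,e_1\rangle\ge c$ on $\partial^*\Omega_4$ and $\langle\nu,e_1\rangle\le-c$ on $\partial^*\Omega_4'$. The two sets are bounded and $e_1$ is parallel to $\Pi$, so $\langle\nu,e_1\rangle$ has integral zero on each of the two boundaries. Hence both boundaries are controlled. Finally, the divergence theorem for the field $e_3$ gives $\Ha^2(K)\le\Ha^2(\partial^*\Omega_4)+\Ha^2(\partial^*\Omega_4')$. So $K$ is controlled. \qed

\subsection{Proof of Theorem \ref{t:bent}}

{\bf Step 1. The cones $\Y_\mu$.} By Proposition \ref{p:calibration} we only have to consider $\mu\in[-1,0)$. The linear map $L_\mu(x):=(\sqrt{3-\mu^2}\,x_1,x_2,|\mu|x_3)$ sends $\Y_\mu$ and its corner to a cone $E_*$ and a corner $\Gamma_*$ which do not depend on $\mu$. Conjugation by $L_\mu$ identifies the admissible maps for the two corners. For a rectifiable set $E'$ with unit normal $\nu$,
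\[
\det L_\mu\cdot\Ha^2(L_\mu^{-1}E')=\int_{E'}\sqrt{(3-\mu^2)\nu_1^2+\nu_2^2+\mu^2\nu_3^2}\,.
\]
The integrand is concave in $\mu^2$. On $E_*$ it is independent of $\mu$, because $\nu_1^2=\nu_3^2$ there. So, for each $\Phi$ admissible with respect to $\Gamma_*$, the quantity
\[
\det L_\mu\cdot\big[L_\mu^{-1}\Phi(E_*),\Y_\mu\big]
\]
is a continuous concave function of $\mu^2$. Consequently the set of $\mu\in[-1,0)$ for which $\Y_\mu$ is minimizing is a relatively closed interval. It contains $[-\frac{\sqrt3}2,0)$. By Proposition \ref{p:collapse} it does not contain $-1$, since the quadrilateral $PAQB$ of $\Y_{-1}$ is a free face. This proves (i).

\medskip

{\bf Step 2. The cones $\T_\mu$.} Let $M$ be the set of $\mu\in(-1,1]$ for which $\T_\mu$ is minimizing. By Proposition \ref{p:calibration} it contains a neighborhood of $0$. Collapsing the triangle and using (i), we get $M\subset[-\mu_*,1]$. Moreover $1\notin M$, because inflating $A$ turns the face $PAB$ of $\Y_1$ into a free quadrilateral.

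It remains to see that $M$ is relatively closed in $(-1,1]$. Suppose that an admissible $\Phi$ strictly decreases the area of $\T_\mu$. Triangulate $\Sf$ so that the link lies in the $1$-skeleton, and move the vertices continuously with the parameter. For $\mu'$ near $\mu$ we obtain piecewise linear homeomorphisms $h$ of $\R^3$ which map $\T_\mu$ and its corner to $\T_{\mu'}$ and its corner, with bi-Lipschitz constants tending to $1$ as $\mu'\to\mu$. Then $h\circ\Phi\circ h^{-1}$ is admissible, and it strictly decreases the area of $\T_{\mu'}$ when $\mu'$ is close enough to $\mu$. This proves (ii). \qed

\end{document}
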